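\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry,hyperref}
\title{Green points in the reals via logarithmic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rcl}{rcl}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\rich}{rich}

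\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\Cf}{\C^{\fin}}
\newcommand{\se}{\subseteq}

\begin{document}

\begin{abstract}
  Zhang axiomatized a real closed analogue of Poizat's green fields and showed, under a Schanuel property, that the real field with a dense family of logarithmic spirals is a model. We give short proofs of both theorems. They rest on the equivalence of rotundity with the linear independence of explicit logarithmic differentials, which follows from a residue computation. The Ax--Schanuel theorem, the weak CIT and the o-minimality of $\bR_{\mathrm{an}}$ are not needed.
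\end{abstract}

\maketitle

\section{Introduction}

Hrushovski's amalgamation method \cite{Hr93} builds a structure out of a predimension inequality. Poizat \cite{Po01} used it to equip an algebraically closed field with a generic multiplicative subgroup, whose elements he called green points. Building on Zilber's work \cite{Zi04}, Caycedo and Zilber \cite{CZ14} realized such theories on the complex field, under a Schanuel property. Their subgroup is
\[G=\exp(\epsilon\bR+Q),\]
where $\epsilon=1+\beta i$ with $\beta\in\bR^\times$, and $Q$ is a non-zero $\bQ$-subspace of $\bR$ of finite dimension.

Zhang \cite{Zh25} studied the same group as a subset of $\bR^2$, over the real ordered field $\overline{\bR}$. For a base structure $\B$, he introduced the class $\C_\B$ of its strong extensions, and the theory $T_\B^{\rich}$ whose models are the members of $\C_\B$ with an existential closedness property EC. The definitions are recalled in Sections \ref{sec:pre} and \ref{sec:rot}. We give new proofs of his two main theorems. Below, SC$_K$ is the Schanuel property for powers in $K$ (Conjecture \ref{con:SC}).

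\begin{maintheorem}\label{thm:model}
  Assume SC$_K$ for $K=\bQ(\beta i)$. Then $(\overline{\bR},G)$ has a finitely $G$-based substructure $\B$ such that $(\overline{\bR},G)\vDash T_\B^{\rich}$.
\end{maintheorem}

\begin{maintheorem}\label{thm:rich}
  Let $\B$ be small, for instance finitely $G$-based. The members of $\C_\B$ with the EC-property are the models of a complete first-order theory $T_\B^{\rich}$. A member of $\C_\B$ is rich if and only if it is an $\omega$-saturated model of this theory.
\end{maintheorem}

Our first-order axioms are not the sentences written in \cite{Zh25}, but they describe the same class of structures, so the theory is the same. Zhang goes on to show that it is strongly dependent and has an o-minimal open core. We do not revisit those consequences.

In \cite{Zh25}, the EC-property of $(\overline{\bR},G)$ comes from the Ax--Schanuel theorem and dimension theory in a reduct of $\bR_{\mathrm{an}}$. The weak form of the Conjecture on Intersections with Tori (CIT) is used to define rotundity and to axiomatize $\C_\B$. Richness is obtained from a classification of minimal extensions and from generic hyperplanes. The sequel \cite{Zh26}, on power functions on the circle, also relies on Ax--Schanuel and the weak CIT.

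We replace these tools by one observation about the form
\[\eta(z)=d\log|z|-\beta^{-1}d\arg z=\lambda\frac{dz}{z}+\bar\lambda\frac{d\bar z}{\bar z},\qquad\lambda=\frac{1+i/\beta}{2},\]
which vanishes along the spirals. Suppose that $\sum_{j=1}^k f_j\eta(z_j)=0$, where $f_1=1,f_2,\dots,f_k$ are real and $\bQ$-linearly independent. Because the $f_j$ are \emph{real}, the $2k$ coefficients $\lambda f_j,\bar\lambda f_j$ are still $\bQ$-linearly independent. Taking residues shows that all $z_j$ and $\bar z_j$ are algebraic over the $k-1$ quantities $f_2,\dots,f_k$, and this violates rotundity. Hence rotundity amounts to the non-vanishing of one determinant. It follows that EC is first-order, and that it holds in $(\overline{\bR},G)$ by the implicit function theorem. The same observation shows that strong extensions are preserved by ultraproducts. Laurent's theorem is still used, once, to show that $\C_\B$ is elementary.

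Several ingredients are borrowed. The residue lemma is due to Ax \cite{Ax71} and Rosenlicht \cite{Ro76}; we include its short proof. Kirby \cite{Ki10} studied strong extensions of exponential fields through independence of differentials, using Ax's theorem. Deriving EC from local openness and density is the strategy of \cite{Zi04,CZ14,Ki19,Zh25}, and our predimension bound is a variant of the one in \cite{CZ14,Zh25}. Our ultraproduct argument is modelled on the compactness proofs of the weak CIT \cite{Po01,Zi02}, and the role of Laurent's theorem is as in \cite{Ca14,Zh25}. The back-and-forth argument, and the approximation of a generic element by elements of predimension-zero extensions, are standard in the subject.

Section \ref{sec:pre} collects definitions and algebraic facts. Section \ref{sec:rot} contains the criterion for rotundity. Theorem \ref{thm:rich} is proved in Section \ref{sec:ax}. Theorem \ref{thm:model} is proved in Section \ref{sec:model}, which can be read directly after Section \ref{sec:rot}.

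\subsection*{Notations}

Curly letters denote structures, and the corresponding roman letters their underlying fields. Bold letters denote finite tuples, and $|\bz|$ is the length of $\bz$. For a real closed field $R$ we identify $R^2$ with $R(i)$. For a tuple $\bz$ in $R(i)$, both the transcendence degree $\trd(\bz/F)$ and the real closure $\rcl(F,\bz)$ refer to the real and imaginary parts of $\bz$. For $\bm\in\bZ^n$ we put $\bz^{\bm}=\prod_j z_j^{m_j}$. For an integer matrix $M$, the tuple $\bz^M$ consists of the $\bz^{\bm}$ with $\bm$ a row of $M$. We write $\ld_K$ for $K$-linear dimension, and $\dim$ for the dimension of a semialgebraic set.

\section{Preliminaries}\label{sec:pre}

\subsection{Strong extensions}

By a \emph{structure} we mean a pair $\X=(X,G^\X)$, where $X$ is a real closed ordered field and $G^\X$ is a divisible subgroup of $X(i)^\times$. The elements of $G^\X$ are \emph{green}. Since $X(i)$ is algebraically closed, every real closed subfield of a structure carries a substructure. For the same reason, if $\X\se\Y$ then $G^\Y/G^\X$ is a $\bQ$-vector space. Let $[g]$ denote the class of $g$ in it. A green tuple is \emph{independent over $\X$} if its classes are linearly independent, that is, if none of its non-trivial monomials lies in $X(i)$.

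\begin{definition}
  An extension $\X\se\Y$ is \emph{strong}, written $\X\leq\Y$, if $\trd(\bg/X)\geq|\bg|$ for every green tuple $\bg$ of $\Y$ that is independent over $\X$. An embedding is \emph{strong} if its image is a strong substructure.
\end{definition}

This is equivalent to non-negativity of the predimension
\[\delta(\ba/\X)=\trd(\ba/X)-\md\bigl(\cl(\ba)\cap G^\Y/G^\X\bigr)\]
of \cite{Zh25}, where $\cl$ is the divisible hull and $\md$ the multiplicative rank. Indeed, replacing $\ba$ by a basis of $\cl(\ba)\cap G^\Y$ over $G^\X$ cannot increase $\delta$.

A structure $\B$ is \emph{small} if $B$ has finite transcendence degree and $G^\B$ has finite rank. It is \emph{finitely $G$-based} if, in addition, $B=\rcl(\bb)$ for a multiplicative basis $\bb$ of $G^\B$. For small $\B$, let $\C_\B$ be the class of strong extensions of $\B$, with constants naming the elements of $B$. Let $\Cf_\B$ be the subclass of those of finite transcendence degree.

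\begin{definition}
  A structure $\U\in\C_\B$ is \emph{rich} if, whenever $\X\leq\Y$ are in $\Cf_\B$, each strong embedding $\X\to\U$ over $\B$ extends to a strong embedding $\Y\to\U$.
\end{definition}

Clearly, $\X\leq\Z$ and $\X\se\Y\se\Z$ imply $\X\leq\Y$. We need two more standard properties.

\begin{lemma}\label{le:trans}
  If $\X\leq\Y\leq\Z$, then $\X\leq\Z$.
\end{lemma}
\begin{proof}
  Let $\bg$ be green in $\Z$ and independent over $\X$. After a monomial substitution of full rank, $\bg=\bg'\bg''$ with $\bg'$ in $\Y$ and $\bg''$ independent over $\Y$. Then $\trd(\bg/X)\geq\trd(\bg'/X)+\trd(\bg''/Y)\geq|\bg|$.
\end{proof}

\begin{lemma}\label{le:hull}
  Suppose that $\trd(\bg)-|\bg|$ is bounded below on the multiplicatively independent green tuples of $\U$. Then every finite tuple $\bc$ of $U$ lies in a small $\X\leq\U$. If $\bc$ is empty, $\X$ can be taken finitely $G$-based.
\end{lemma}
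\begin{proof}
  Choose a multiplicatively independent green $\bb$ minimizing $\trd(\bc\bb)-|\bb|$, and let $X=\rcl(\bc,\bb)$. By minimality, $\trd(\bh/X)\geq|\bh|$ whenever $\bh$ is green and $\bb\bh$ is multiplicatively independent. So $\X\leq\U$, and the case $|\bh|=1$ shows that $\bb$ is a basis of $G^\X$.
\end{proof}

If $\U\in\C_\B$, then minus the rank of $G^\B$ is such a lower bound. Adding a transcendence basis of $B$ to $\bc$, we see that every finite subset of $U$ lies in a strong substructure belonging to $\Cf_\B$.

\subsection{Facts in algebra}

All fields have characteristic $0$. Let $\Omega_{E/F}$ be the $E$-vector space of K\"ahler differentials of an extension $F\se E$.

\begin{fact}[{\cite[Chapter 16]{Ei95}}]\label{fact:diff}
  For $\ba\in E^m$, consider the map $E^m\to\Omega_{E/F}$ given by $\bc\mapsto\sum_k c_k\,da_k$. Its image has dimension $\trd(\ba/F)$. Its kernel is spanned by the gradients at $\ba$ of the polynomials over $F$ vanishing at $\ba$. If $F'\se E$ is an algebraic extension of $F(\ba)$, then $\Omega_{E/F'}$ is the quotient of $\Omega_{E/F}$ by the image of this map.
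\end{fact}

In particular, each linear relation among differentials is witnessed by finitely many polynomial equations with coefficients in $F$.

\begin{lemma}[Ax, Rosenlicht]\label{le:res}
  Let $C\se L$ be fields, let $c_1,\dots,c_m\in C$ be $\bQ$-linearly independent, and let $w_1,\dots,w_m\in L^\times$. If $\sum_l c_l\,dw_l/w_l=0$ in $\Omega_{L/C}$, then every $w_l$ is algebraic over $C$.
\end{lemma}
\begin{proof}
  Suppose that $w_1$, say, is transcendental. Extend it to a transcendence basis of $L/C$ and adjoin the other basis elements to $C$. The relation persists, and now $L$ is algebraic over $C(w_1)$. By the Newton--Puiseux theorem, $L$ embeds over $C$ into the field of Puiseux series in $T$ over $C^{\mathrm{alg}}$, with $w_1\mapsto T$. For a non-zero series $u$, the constant term of $Tu'/u$ is $\ord u\in\bQ$. Evaluating the relation on the derivation $T\,d/dT$ and taking constant terms gives $\sum_l c_l\ord w_l=0$. This is impossible, as $\ord w_1=1$.
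\end{proof}

The next fact is the hypersurface case of the Mordell--Lang property for tori.

\begin{fact}[Laurent \cite{La84}]\label{fact:laurent}
  Let $L$ be algebraically closed, $\Gamma\se L^\times$ a subgroup of finite rank, and $P\in L[z_1,\dots,z_n]$ non-zero. There are finitely many equations $\bz^{\bm}=\gamma$, with $\bm\neq0$ and $\gamma\in\Gamma$, such that every zero of $P$ in $\Gamma^n$ satisfies one of them.
\end{fact}

Finally, we state the hypothesis of Theorem \ref{thm:model}, for a field $K\se\bC$ of finite transcendence degree. By \cite{BKW10}, it is true for $K=\bQ(\beta i)$ when $\beta$ is exponentially transcendental.

\begin{conjecture}[SC$_K$]\label{con:SC}
  For every finite tuple $\bx$ of complex numbers, the field $\bQ(e^{\bx})$ has transcendence degree at least $\ld_\bQ(\bx)-\ld_K(\bx)-\trd(K)$.
\end{conjecture}

\section{Rotundity}\label{sec:rot}

\subsection{A differential criterion}

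Let $F\se E$ be real closed fields.

\begin{definition}
  A tuple $\bz\in(E(i)^\times)^n$ is \emph{rotund over $F$} if $\trd(\bz^M/F)\geq k$ for all $M\in\bZ^{k\times n}$ of rank $k$.
\end{definition}

Fix any $\beta\in F^\times$. For $z=x+iy\in E(i)^\times$, put
\begin{equation}\label{eq:eta}
  \eta(z)=\frac{x\,dx+y\,dy}{x^2+y^2}-\frac1\beta\cdot\frac{x\,dy-y\,dx}{x^2+y^2}\in\Omega_{E/F}.
\end{equation}
In $\Omega_{E(i)/F}=E(i)\otimes_E\Omega_{E/F}$ we have $\eta(z)=\lambda\,dz/z+\bar\lambda\,d\bar z/\bar z$, where $\lambda=(1+i/\beta)/2$. So $\eta$ is a group homomorphism, and it vanishes on $F(i)^\times$.

\begin{lemma}\label{le:key}
  Let $f_1,\dots,f_k\in E$ be $\bQ$-linearly independent, and suppose that $\sum_j f_j\eta(z_j)=0$. Then $\trd(\bz/F)\leq\trd(\bff/F)$.
\end{lemma}
\begin{proof}
  Let $C=F(i,\bff)$. In $\Omega_{E(i)/C}$ we have
  \[\sum_j\lambda f_j\frac{dz_j}{z_j}+\sum_j\bar\lambda f_j\frac{d\bar z_j}{\bar z_j}=0.\]
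  Since $\lambda$ and $\bar\lambda$ are linearly independent over $E$, the $2k$ coefficients $\lambda f_j,\bar\lambda f_j\in C$ are linearly independent over $\bQ$. By Lemma \ref{le:res}, all $z_j$ and $\bar z_j$ are algebraic over $C$.
\end{proof}

\begin{proposition}\label{prop:crit}
  A tuple $\bz$ is rotund over $F$ if and only if $\eta(z_1),\dots,\eta(z_n)$ are linearly independent in $\Omega_{E/F}$.
\end{proposition}
\begin{proof}
  $(\Leftarrow)$ Let $M\in\bZ^{k\times n}$ have rank $k$, and put $\bw=\bz^M$. Then $\eta(w_1),\dots,\eta(w_k)$ are independent. They lie in the span of the differentials of the real and imaginary parts of $\bw$, which has dimension $\trd(\bw/F)$.

  $(\Rightarrow)$ Suppose that $\sum_j c_j\eta(z_j)=0$ with $\bc\neq0$. Let $f_1,\dots,f_k$ be a basis of the free abelian group $\sum_j\bZ c_j$. After dividing the relation by $f_1$, we may assume that $f_1=1$. Write $c_j=\sum_l m_{lj}f_l$. The matrix $M=(m_{lj})$ has rank $k$, and $\bw=\bz^M$ satisfies $\sum_l f_l\eta(w_l)=0$. By Lemma \ref{le:key}, $\trd(\bw/F)\leq\trd(\bff/F)\leq k-1$. So $\bz$ is not rotund.
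\end{proof}

An extension $\X\se\Y$ is strong exactly when all green tuples independent over $\X$ are rotund over $X$. This gives the following.

\begin{corollary}\label{cor:strong}
  An extension $\X\se\Y$ is strong if and only if the $Y$-linear map
  \[Y\otimes_\bQ(G^\Y/G^\X)\longrightarrow\Omega_{Y/X},\qquad f\otimes[g]\longmapsto f\eta(g),\]
  is injective.\qed
\end{corollary}

\subsection{Existential closedness}

For a semialgebraic set $V\se F^{2n}$, let $V^M$ be the image of $V\cap(F(i)^\times)^n$ under $\bz\mapsto\bz^M$.

\begin{definition}
  A \emph{rotund block} over $F$ is a semialgebraically connected Nash submanifold $V\se F^{2n}$ of dimension $n$ such that $\dim V^M\geq k$ for all $M\in\bZ^{k\times n}$ of rank $k$. A structure $(R,G)$ has the \emph{EC-property} if $G^n$ meets every rotund block $V\se R^{2n}$, for all $n$.
\end{definition}

We use basic semialgebraic geometry from \cite{BCR98}. The dimension of a semialgebraic set over $F$ is the largest transcendence degree over $F$ of its points in real closed extensions. Every such set is a finite union of semialgebraically connected Nash manifolds \cite[Proposition 2.9.10]{BCR98}. The Zariski closure of such a manifold is irreducible of the same dimension \cite[Proposition 8.4.1]{BCR98}. These notions, and hence that of a rotund block, are invariant under extension of the real closed field.

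\begin{lemma}\label{le:block}
  Let $F$ be a real closed field.
  \begin{enumerate}
    \item Every rotund block $V\se F^{2n}$ has a point $\ba$, in some real closed extension, that is rotund over $F$ with $\trd(\ba/F)=n$.
    \item If an $n$-tuple $\ba$ is rotund over $F$ with $\trd(\ba/F)=n$, then every semialgebraic set over $F$ containing $\ba$ contains a rotund block over $F$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Taking for $M$ the identity matrix, we find a point $\ba$ of $V$ with non-zero complex coordinates and $\trd(\ba/F)=n$. By irreducibility, every polynomial over $F$ vanishing at $\ba$ vanishes on $V$. Hence $\trd(\ba^M/F)\geq\dim V^M$ for all $M$.

  (2) Intersect the set with the algebraic locus of $\ba$ over $F$, and decompose the result into semialgebraically connected Nash manifolds. A piece $V$ containing $\ba$ has dimension $n$, and $\dim V^M\geq\trd(\ba^M/F)$ for all $M$.
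\end{proof}

Let $R$ be real closed and $\beta\in R^\times$. Formula \eqref{eq:eta}, applied to the coordinates $z_1,\dots,z_n$, defines $1$-forms $\eta_1,\dots,\eta_n$ on $(R(i)^\times)^n\se R^{2n}$. For an $n$-tuple $P$ of polynomials over $R$ in $2n$ variables, put
\[Z_P=\{\,\ba\in(R(i)^\times)^n\mid P(\ba)=0,\ (dP_1\wedge\dots\wedge dP_n\wedge\eta_1\wedge\dots\wedge\eta_n)(\ba)\neq0\,\}.\]
This is a semialgebraic manifold of dimension $n$, unless it is empty.

\begin{proposition}\label{prop:EC}
  For any choice of $\beta\in R^\times$, a structure $(R,G)$ has the EC-property if and only if $Z_P\cap G^n$ is dense in $Z_P$ for all $n$ and $P$.
\end{proposition}
\begin{proof}
  $(\Leftarrow)$ Let $V$ be a rotund block, and take $\ba$ in an extension $E$ as in Lemma \ref{le:block}(1). The map $E^{2n}\to\Omega_{E/R}$ of Fact \ref{fact:diff} has a kernel of dimension $n$. Choose $P_1,\dots,P_n$ vanishing at $\ba$ whose gradients form a basis of the kernel. By Proposition \ref{prop:crit}, the covectors $\eta_j(\ba)$ are independent modulo the kernel, so $\ba$ is a point of $Z_P$. Thus $V\cap Z_P$ has dimension $n$. It therefore contains a non-empty open subset of $Z_P$, and hence a green point.

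  $(\Rightarrow)$ A non-empty open semialgebraic subset $S$ of $Z_P$ has a point $\ba$, in an extension $E$, with $\trd(\ba/R)=n$. The map $E^{2n}\to\Omega_{E/R}$ has rank $n$ and kills the $dP_j(\ba)$. So the images $\eta(a_j)$ of the remaining $n$ basis covectors are independent, and $\ba$ is rotund over $R$. By Lemma \ref{le:block}(2), $S$ contains a rotund block, and hence a green point.
\end{proof}

Take $\beta=1$ and quantify over the coefficients of $P$, with one sentence for each $n$ and each bound on the degrees. This expresses the EC-property by a set EC of first-order sentences.

\section{Axiomatization}\label{sec:ax}

In this section $\B$ is a small structure, and $\eta$ is taken with $\beta=1$.

\subsection{Axiomatizing \texorpdfstring{$\C_\B$}{CB}}

\begin{lemma}\label{le:ultra}
  The class $\C_\B$ is closed under ultraproducts.
\end{lemma}
\begin{proof}
  Let $\Y^*$ be an ultraproduct of structures $\Y_\nu\in\C_\B$, and let $\B^*\se\Y^*$ be the corresponding ultrapower of $\B$. By Lemma \ref{le:trans}, it is enough to prove $\B\leq\B^*\leq\Y^*$.

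  Let $\bg$ be green in $\B^*$ and independent over $\B$. If a non-zero polynomial over $B(i)$ vanished at $\bg$, then Fact \ref{fact:laurent} and \L o\'s's theorem would give $\bg^{\bm}\in G^\B$ for some $\bm\neq0$. So $\trd(\bg/B)\geq|\bg|$, and $\B\leq\B^*$.

  Suppose that $\B^*$ is not strong in $\Y^*$. Choose a non-zero element $\sum_{j=1}^n f_j\otimes[g_j]$ in the kernel of the map of Corollary \ref{cor:strong}, with $n$ minimal and $f_1=1$. By minimality, the $f_j$ are $\bQ$-linearly independent, so are the $[g_j]$, and $\eta(g_2),\dots,\eta(g_n)$ are independent in $\Omega_{Y^*/B^*}$. Lemma \ref{le:key} now gives
  \[n-1\leq\trd(\bg/B^*)\leq\trd(\bff/B^*).\]
  Thus $f_2,\dots,f_n$ are algebraically independent over $B^*$, and so $f_1,\dots,f_n$ are linearly independent over $B^*$. As $B^*$ contains the ultrapower of $\bQ$, the components $f_{1\nu},\dots,f_{n\nu}$ are $\bQ$-linearly independent for almost all $\nu$.

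  The relation $\sum_j f_j\eta(g_j)=0$ is witnessed by finitely many polynomial equations over $B^*$. Hence $\sum_j f_{j\nu}\eta(g_{j\nu})=0$ in $\Omega_{Y_\nu/B}$ for almost all $\nu$. Since $\B\leq\Y_\nu$, Corollary \ref{cor:strong} yields $\sum_j f_{j\nu}\otimes[g_{j\nu}]=0$, so all $g_{j\nu}$ lie in $G^\B$. Then all $[g_j]$ vanish, a contradiction.
\end{proof}

Let $T_\B$ consist of the axioms for structures extending $\B$, together with all sentences of the form
\begin{equation}\label{eq:axiom}
  \forall\bz\in V\cap G^n\quad\bigvee_{l=1}^r\bz^{\bm_l}=\gamma_l
\end{equation}
that hold throughout $\C_\B$. Here $V$ is semialgebraic over $B$, $\bm_l\in\bZ^n\setminus\{0\}$ and $\gamma_l\in G^\B$.

\begin{corollary}\label{cor:elem}
  The models of $T_\B$ are the members of $\C_\B$.
\end{corollary}
\begin{proof}
  It suffices to show that $T_\B$ contains a sentence \eqref{eq:axiom} for each $V$ with $\dim V<n$. If it does not, enumerate the countably many equations $\bz^{\bm}=\gamma$. For each $\nu$, choose $\Y_\nu\in\C_\B$ with a green point of $V$ violating the first $\nu$ of them. A non-principal ultraproduct of the $\Y_\nu$ has a green point of $V$ that is independent over $\B$. Its transcendence degree over $B$ is less than $n$, contradicting Lemma \ref{le:ultra}.
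\end{proof}

We put $T_\B^{\rich}=T_\B\cup\mathrm{EC}$.

\subsection{Axiomatizing richness}

\begin{lemma}\label{le:ext}
  Let $V$ be a rotund block over a structure $\X$. Then $V$ has a green point in some $\Y\geq\X$ with $\trd(Y/X)$ finite.
\end{lemma}
\begin{proof}
  Take $\ba$ as in Lemma \ref{le:block}(1), and let $Y=\rcl(X,\ba)$. As $Y(i)^\times$ is divisible, $\bm\mapsto\ba^{\bm}$ extends to a homomorphism $\bq\mapsto\ba^{\bq}$ on $\bQ^n$. Put $G^\Y=G^\X\cdot\ba^{\bQ^n}$. By rotundity, $\ba^{\bq}\notin X(i)$ for $\bq\neq0$. So $\Y$ extends $\X$, and the $[a_j]$ form a basis of $G^\Y/G^\X$. The extension is strong by Proposition \ref{prop:crit} and Corollary \ref{cor:strong}.
\end{proof}

Given $\X\leq\Y$, call $t\in Y$ \emph{free over $\X$} if $dt$ is not in the span of $\eta(G^\Y)$ in $\Omega_{Y/X}$.

\begin{lemma}\label{le:free}
  Let $t\in Y$ be free over $\X\leq\Y$, and let $X'=\rcl(X,t)$. Then $t\notin X$, $G^{\X'}=G^\X$ and $\X'\leq\Y$.
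\end{lemma}
\begin{proof}
  We have $dt\neq0$ and $\Omega_{Y/X'}=\Omega_{Y/X}/Y\,dt$. By freeness, the map $Y\otimes(G^\Y/G^\X)\to\Omega_{Y/X'}$ is still injective. It kills $G^{\X'}$, so $G^{\X'}=G^\X$. Now apply Corollary \ref{cor:strong}.
\end{proof}

For the next two lemmas, let $\U$ be an $\omega$-saturated model of $T_\B^{\rich}$, and let $\X\leq\U$ be in $\Cf_\B$. As $X$ is the real closure of a finite set, $\U$ realizes every finitely satisfiable type over $X$ in countably many variables.

\begin{lemma}\label{le:cut}
  Every cut of $X$ is realized by an element of $U$ that is free over $\X$.
\end{lemma}
\begin{proof}
  Let $D_N$ be the set of $t\in U$ such that $dt=\sum_{l=1}^N f_l\eta(g_l)$ in $\Omega_{U/X}$ for some $f_l\in U$ and $g_l\in G^\U$. The $D_N$ increase with $N$, and by Fact \ref{fact:diff} each is a union of $X$-definable sets. By saturation, it is enough to show that no $D_N$ contains a non-empty open interval $I$ with $0\notin I$.

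  An open interval of $U$ avoiding $0$, regarded as a subset of $U(i)$, is a rotund block. So green points are dense in $U$. By saturation, we can successively choose green $x_0,\dots,x_N\in\frac1{N+1}I$ that are algebraically independent over $X$. Then $t=x_0+\dots+x_N$ lies in $I$. Since $\eta(x)=dx/x$ for real $x$,
  \[dt=\sum_{j=0}^N x_j\,\eta(x_j).\]
  The $x_j$ are $\bQ$-linearly independent, and so are the $[x_j]$. Hence $\sum_j x_j\otimes[x_j]$ is not a sum of $N$ pure tensors. By Corollary \ref{cor:strong}, $t\notin D_N$.
\end{proof}

\begin{lemma}\label{le:prealg}
  If $\X\leq\Y$ and $\trd(Y/X)=\ld_\bQ(G^\Y/G^\X)=n<\infty$, then $\Y$ embeds strongly into $\U$ over $\X$.
\end{lemma}
\begin{proof}
  We first find an embedding $\iota:Y\to U$ of ordered fields over $X$ with $\iota(G^\Y)\se G^\U$. Since $Y$ is countable, saturation reduces this to finitely many conditions. They say that a tuple $\by$ of $Y$ satisfies an ordered field formula $\varphi$ over $X$, and that certain pairs $h_1,\dots,h_r$ of its entries are green.

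  The classes $[h_l]$ lie in a lattice of $G^\Y/G^\X$. So there is a green basis $\bg$ of this space with $h_l=\gamma_l\bg^{\bm_l}$ for some $\gamma_l\in G^\X$ and $\bm_l\in\bZ^n$. Let $S$ be the set of $\bz$ for which some solution of $\varphi$ has the pairs $\gamma_l\bz^{\bm_l}$ in the places of the $h_l$. It is semialgebraic over $X$ and contains $\bg$, which is rotund over $X$ with $\trd(\bg/X)=n$. By Lemma \ref{le:block}(2) and EC, $S$ has a green point in $\U$. A corresponding solution of $\varphi$ meets our conditions. Thus $\iota$ exists.

  Let $\Y'$ be the substructure of $\U$ on $\iota(Y)$, and let $\bg$ be any green basis of $G^\Y/G^\X$. If $\bh$ is green in $\U$ and $\iota(\bg)\bh$ is independent over $\X$, then $\X\leq\U$ gives
  \[\trd(\bh/Y')=\trd(\iota(\bg)\bh/X)-n\geq|\bh|.\]
  Hence $\Y'\leq\U$. The case $|\bh|=1$ shows that $\iota(\bg)$ spans $G^{\Y'}/G^\X$, so $\iota(G^\Y)=G^{\Y'}$.
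\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rich}]
  By Corollary \ref{cor:elem} and Proposition \ref{prop:EC}, the models of $T_\B^{\rich}$ are the members of $\C_\B$ with the EC-property. One is obtained from $\B$ by iterating Lemma \ref{le:ext} transfinitely, because the union of a chain of strong extensions is a strong extension of each of its terms.

  Let $\U$ be an $\omega$-saturated model, and let $\X\leq\Y$ be in $\Cf_\B$ with $\X\leq\U$. We embed $\Y$ strongly over $\X$, by induction on $e=\trd(Y/X)-\ld_\bQ(G^\Y/G^\X)$. The case $e=0$ is Lemma \ref{le:prealg}. If $e>0$, then $\eta(G^\Y)$ does not span $\Omega_{Y/X}$, so some $t\in Y$ is free over $\X$. By Lemma \ref{le:cut}, there is a free $t'\in U$ in the same cut. By Lemma \ref{le:free}, the map $t\mapsto t'$ induces an isomorphism over $\X$ between strong substructures of $\Y$ and $\U$. Replacing $X$ by $\rcl(X,t)$ lowers $e$. Hence $\U$ is rich.

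  Conversely, let $\U$ be rich. A rotund block $V$ over $U$ is defined over some $\X\leq\U$ in $\Cf_\B$, by Lemma \ref{le:hull}. The extension given by Lemma \ref{le:ext} is in $\Cf_\B$, so it embeds into $\U$ over $\X$. Thus $V$ has a green point in $\U$, and $\U\vDash T_\B^{\rich}$.

  Given two rich structures, consider the isomorphisms over $\B$ between their strong substructures in $\Cf_\B$. By richness and Lemma \ref{le:hull}, these form a back-and-forth system, which contains the identity of $\B$. They are therefore elementary maps. As every model has an $\omega$-saturated elementary extension, which is rich, $T_\B^{\rich}$ is complete.

  Finally, let $\U$ be rich, and let $p$ be a $1$-type over a finite subset of $U$. Enlarge this subset to some $\X\leq\U$ in $\Cf_\B$, and embed $\X$ strongly into an $\omega$-saturated model. The image of $p$ is realized there, and one step back in the system realizes $p$ in $\U$. So $\U$ is $\omega$-saturated.
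\end{proof}

\section{Model}\label{sec:model}

We return to $G=\exp(\epsilon\bR+Q)$ with $\epsilon=1+\beta i$. This group is divisible, since $\epsilon\bR+Q$ is a $\bQ$-vector space.

\subsection{Predimension inequality}

\begin{lemma}\label{le:bound}
  Assume SC$_K$ for $K=\bQ(\beta i)$. If $\bg\in G^n$ is multiplicatively independent, then $\trd(\bg)\geq n-\ld_\bQ(Q)-1$.
\end{lemma}
\begin{proof}
  Write $\bg=\exp(\epsilon\bt+\bs)$ with $\bt\in\bR^n$ and $\bs\in Q^n$. There is a matrix $M\in\bZ^{k\times n}$ of rank $k\geq n-\ld_\bQ(Q)$ with $M\bs=0$. Then $\bg^M=\exp(\epsilon\bu)$ for $\bu=M\bt$, and $\bu$ is $\bQ$-linearly independent because $\bg^M$ is multiplicatively independent.

  Let $\bx=(\epsilon\bu,\bar\epsilon\bu)$. As $\epsilon,\bar\epsilon$ lie in $K$ and are $\bR$-linearly independent, $\ld_K(\bx)\leq k$ and $\ld_\bQ(\bx)=2k$. The tuple $e^{\bx}$ consists of $\bg^M$ and its complex conjugate. So SC$_K$ gives $\trd(\bg)\geq k-\trd(K)\geq k-1$.
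\end{proof}

\subsection{EC-property}

\begin{proposition}\label{prop:model}
  The structure $(\overline{\bR},G)$ has the EC-property, whether or not SC$_K$ holds.
\end{proposition}
\begin{proof}
  We apply Proposition \ref{prop:EC}, with the number $\beta$ from the definition of $G$. The map
  \[\Phi:\bR^n\times\bR^n\longrightarrow(\bC^\times)^n,\qquad(\bt,\bs)\longmapsto\exp(\epsilon\bt+\bs),\]
  is a surjective local diffeomorphism. Its $j$-th coordinate has modulus $e^{t_j+s_j}$ and argument $\beta t_j$, so $\Phi^*\eta_j=ds_j$.

  Let $\Phi(\bt,\bs)\in Z_P$. By the definition of $Z_P$, the function $P\circ\Phi$ vanishes at $(\bt,\bs)$, and its Jacobian matrix with respect to $\bt$ is invertible there. By the implicit function theorem, for every $\bs'$ near $\bs$ there is $\bt'$ near $\bt$ with $\Phi(\bt',\bs')\in Z_P$. Since $Q$ is dense in $\bR$, we can take $\bs'\in Q^n$ arbitrarily close to $\bs$. Then $\Phi(\bt',\bs')\in G^n$. Hence $Z_P\cap G^n$ is dense in $Z_P$.
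\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
  By Lemmas \ref{le:bound} and \ref{le:hull}, there is a finitely $G$-based $\B\leq(\overline{\bR},G)$. Thus $(\overline{\bR},G)$ belongs to $\C_\B$, and it has the EC-property by Proposition \ref{prop:model}.
\end{proof}

\end{document}
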